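# Steiner systems in which every matching misses logarithmically many points

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge4$ and every sufficiently large admissible $v$, we construct a Steiner system $S(2,k,v)$ in which every set of disjoint blocks misses $\Omega(\log v)$ points. In particular, systems without parallel classes exist for every block size $k\ge4$ and all large admissible orders. This disproves a conjecture of Kelly and shows that Montgomery's theorem on matchings in Steiner triple systems fails for every larger block size. We also construct unparalleled $k$-cycle systems for every odd $k\ge5$ and all large orders $v\equiv k\pmod{2k}$.

## 1. Introduction

An $S(2,k,v)$ is a decomposition of $K_v$ into copies of $K_k$, called blocks. An order $v$ is *admissible* if $k-1\mid v-1$ and $k(k-1)\mid v(v-1)$. Wilson [12] proved that an $S(2,k,v)$ exists for all sufficiently large admissible $v$. A *matching* is a set of disjoint blocks, and a *parallel class* is a matching covering all points. The *deficiency* of a system is the least number of points missed by a matching.

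### Previous results

Danziger, Mendelsohn and Traetta [4] determined the orders of even cycle systems with no parallel class, which they call *unparalleled*. They left odd cycles open, and remarked that the problem for non-symmetric block designs "appears to be intractable".

For $k=3$, systems without parallel classes are conjectured to exist for all $v\equiv3\pmod 6$ with $v>9$. Bryant and Horsley [2] constructed them for a sparse infinite set of orders. Two sparse families with $v\equiv 1\pmod 6$ and deficiency at least $4$ are due to Wilson and to Bryant and Horsley (see [3]). In the other direction, Montgomery [11], improving on [10], proved Brouwer's conjecture for large $v$: every $S(2,3,v)$ has deficiency at most $4$.

For $k\ge4$, Alon, Kim and Spencer [1] bounded the deficiency by $O(v^{1-1/(k-1)})$, and Kang, Kühn, Methuku and Osthus [7] lowered the exponent slightly. Kelly conjectured (see [5]) that for fixed $t,k$ every $S(t,k,v)$ has chromatic index $\binom{v+O(1)}{t-1}/\binom{k-1}{t-1}$, and consequently bounded deficiency. I know of no earlier family with fixed block size and unbounded deficiency. Nor do I know of a block size for which systems without parallel classes were known at all large admissible orders divisible by $k$.

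### New results

**Theorem 1.** For every $k\ge4$ there is $c_k>0$ such that, for every sufficiently large admissible $v$, some $S(2,k,v)$ has deficiency at least $c_k\log v$.

A system of deficiency $d$ has chromatic index at least $\frac{v-1}{k-1}\cdot\frac{v}{v-d}$. Hence:

**Corollary 2.** For every $k\ge4$ and every sufficiently large admissible $v$, there is an $S(2,k,v)$ with no parallel class and with chromatic index at least $\frac{v-1}{k-1}+\Omega(\log v)$. Both assertions of Kelly's conjecture fail for $t=2$ and every $k\ge4$.

By Montgomery's theorem, the range $k\ge4$ in Theorem 1 is best possible. A separate, short argument handles odd cycles.

**Theorem 3.** For every odd $k\ge5$ and every sufficiently large $v\equiv k\pmod{2k}$, there is a decomposition of $K_v$ into $k$-cycles with no parallel class.

We do not settle the conjecture for $k=3$, and our thresholds for $v$ are not explicit.

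### The idea

From now on the points of a design are called *vertices*. We label almost all vertices by rank-one matrices over a finite field. The labels sum to zero, as do the labels of every block avoiding $O(\log v)$ special vertices. We arrange that any disjoint blocks covering many special vertices have a label sum of large rank. Only uncovered vertices can cancel this sum, and each lowers the rank by at most one.

Zero-sum labellings with two special vertices appear in [2]. Our labels are quadratic functions on a projective space, as in Reed–Muller codes. We assemble the design line by line, as in Wilson's fundamental construction, using signed decompositions in the manner of Graver and Jurkat [6] and Wilson. The only deep results used are Wilson's theorem and Theorem 4 below.

Throughout, $k\ge4$ is fixed, and implied constants depend only on $k$.

## 2. Two tools

A *signed graph* is an integer-valued function on pairs of vertices. Write $K(B)$ for the complete graph on $B$. Suppose that vertices have *types* from a fixed finite set. For a signed graph $G$, the *degree vector* $d_G(x)$ records the total multiplicity of the edges from $x$ to each type. Let $M(G)$ be the symmetric matrix whose row $s$ is the sum of $d_G(x)$ over the vertices $x$ of type $s$.

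Let $J$ be a symmetric $0/1$ matrix indexed by types, and let $m\to\infty$. Call a graph *$J$-dense* if it has $(1+o(1))m$ vertices of each type and is obtained as follows: take all pairs whose types $s,t$ satisfy $J_{st}=1$, and delete a subgraph of maximum degree $o(m)$.

**Theorem 4** (Keevash; a special case of [8, Theorem 3.2] and [9, Theorem 7.8])**.** Let $H$ be a fixed typed graph containing every type, such that $M(H)$ has the same support as $J$. Let $G$ be $J$-dense. Suppose that $M(G)$ is an integer multiple of $M(H)$, and that each $d_G(x)$ is an integer combination of vectors $d_H(y)$ with $y$ of the same type as $x$. Then, for large $m$, $G$ decomposes into type-preserving copies of $H$.

Fix a family of $k$-multisets of types, called *patterns*, and regard each as a typed $K_k$. Call a signed graph $G$ *divisible* if

- $M(G)$ is an integer combination of the matrices $M(B)$ of patterns $B$, and
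- each $d_G(x)$ is an integer combination of vectors $d_B(y)$, where $B$ is a pattern and $y$ has the type of $x$.

Divisible signed graphs form a group, and divisibility depends only on degree vectors. Write $G\equiv G'$ if $G-G'$ is divisible.

**Corollary 5.** Suppose $J=\sum_B c_BM(B)$ with $c_B$ a positive rational for every pattern $B$. Then, for large $m$, every divisible $J$-dense graph $G$ decomposes into copies of patterns.

*Proof.* Let $H$ be a disjoint union of patterns, each occurring at least once, with $M(H)=NJ$. The matrix $M(G)-\lfloor m^2/N\rfloor M(H)$ has entries $o(m^2)$ and lies in the fixed lattice generated by the $M(B)$. It is therefore an integer combination of them with coefficients $o(m^2)$. Lowering the multiple of $M(H)$ by $o(m^2)$ makes these coefficients nonnegative. Remove that many edge-disjoint copies of each pattern greedily, using each vertex $o(m)$ times. Apply Theorem 4 to the rest. ∎

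**Lemma 6.** Consider a multiset of tuples, each of at most $k$ distinct vertices. Suppose it is partitioned into *kinds*, and tuples of one kind have the same sequence of types. Let $G_0$ be a graph. Suppose every vertex lies in at most $\Delta$ tuples and at most $\Delta$ edges of $G_0$, and every kind has more than $2k^2\Delta^2$ tuples.

Then, by repeatedly exchanging corresponding entries of two tuples of one kind, we can make the cliques on the tuples edge-disjoint from each other and from $G_0$. This preserves the degree vectors of the sum of the cliques, and the multiset of vertices covered by each kind.

*Proof.* Let $Q$ be the multigraph formed by $G_0$ and the cliques. Suppose a pair $xy$ in a tuple $B$ is a multiple edge. At most $\Delta k(1+k\Delta)\le2k^2\Delta^2$ tuples contain a vertex of $B$ or a $Q$-neighbour of one. Choose a tuple of the same kind as $B$ that is not among them, and exchange $x$ with its corresponding entry. All new pairs were previously unused, so the total excess multiplicity of $Q$ decreases. Each exchange clearly has the stated invariants. ∎

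## 3. Zero-sum patterns

Fix a prime $p\equiv1\pmod{2(k-2)}$, sufficiently large in terms of $k$. Put $\mathbb F=\mathbb F_p$ and $\mathbb K=\mathbb F_{p^2}$. Let
$$T=\mathbb F^*\times[\tau],$$
where the constant $\tau$ is a sufficiently large multiple of finitely many integers, depending only on $k$ and $p$, that arise below. The *weight* $w(x)$ of $x\in T$ is its first coordinate. The weight of a set is the sum of the weights of its elements, so $w(T)=0$.

### The fibre system

Here the types are the elements of $\mathbb F^*$, and the patterns are all zero-sum $k$-multisets.

**Lemma 7.** Let $c\in\mathbb F$.

(i) Let $g$ map $\mathbb F^*$ to an abelian group, with $g(a)+g(b)=g(a')+g(b')$ whenever $a+b=a'+b'\ne c$. Then $g$ is a constant plus an additive homomorphism on $\mathbb F$. In particular, a real-valued $g$ is constant.

(ii) Let $3\le e\le k$. The integer span of the indicator vectors of the $e$-subsets of $T$ of weight $c$ contains every $z\in\mathbb Z^T$ with $\sum z_x=je$ and $\sum z_xw(x)=jc$ for some integer $j$. The same holds for $e$-multisets in $\mathbb F^*$.

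*Proof.* (i) For $1\le a\le p-2$ put $\delta_a=g(a+1)-g(a)$. Then $\delta_a=\delta_b$ unless $a+b+1=c$, so all $\delta_a$ equal some $\delta$. Choose $j\in\{1,2\}$ with $j+1\ne c$. The equation $g(p-1)+g(j+2)=g(1)+g(j)$ gives $p\delta=0$.

(ii) Subtracting $j$ times one subset, we may assume $j=0$. Let $g(x)$ be the image of $x$ in $\mathbb Z^T$ modulo the span. Two vertices of equal weight can be completed to weight $c$ by the same $e-1$ vertices, so $g(x)$ depends only on $w(x)$. Two pairs of equal weight other than $c$ also have a common completion. Thus (i) applies and gives $\sum z_xg(x)=0$. Projection to $\mathbb F^*$ gives the multiset version. ∎

Let $I$ and $J$ now denote the identity and all-ones matrices indexed by $\mathbb F^*$. Let $D$ be the indicator matrix of $s+t=0$. A *positive combination* has all its coefficients positive and rational.

**Lemma 8.**

(i) $J$ is a positive combination of all the matrices $M(B)$.

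(ii) For $c\ne0$, the all-ones vector is a positive combination of all $(k-1)$-multisets of weight $c$.

(iii) Let $G$ be a signed graph. If $k=4$, assume that $M(G)$ lies in the span of $I,J,D$. Then some positive multiple of $G$ is divisible.

*Proof.* Let $\nu_j(s)$ count the ordered $j$-tuples in $\mathbb F^*$ with sum $s$. It is constant on $s\ne0$, and $\nu_j(0)=\nu_j(1)+(-1)^j$ by induction.

(i) Work modulo multiples of $J$. Summing $M(B)$ over all ordered zero-sum $k$-tuples gives $(-1)^kk(k-1)D$. Summing only over those whose first two entries cancel gives $bD$, where
$$b=2\nu_{k-2}(0)+(-1)^k(k-2)(k-3)(p-1).$$
For large $p$ we have $b>k(k-1)$. Subtract $(-1)^kk(k-1)/b$ times the second sum from the first. This proves (i), and also shows that $D$ is in the rational span of the $M(B)$.

(ii) Work modulo the all-ones vector, and let $\mathbf e_c$ be the unit vector at $c$. All ordered $(k-1)$-tuples of weight $c$ sum to $(-1)^k(k-1)\mathbf e_c$. Those beginning with $c$ sum to $\nu_{k-2}(0)\mathbf e_c$. As $\nu_{k-2}(0)>k-1$, we can subtract as before.

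(iii) By Lemma 7(ii), the degree vectors of patterns at any given type generate a subgroup of finite index. It remains to put $M(G)$ in the rational span of the $M(B)$. For $k=4$, this span contains $J$, $D$ and $\sum_tM(t,t,-t,-t)=4I+8D$.

For $k\ge5$ we show that it contains every symmetric matrix. Let $f$ be a real symmetric matrix orthogonal to all $M(B)$. Suppose $a+b=a'+b'$ and $c+d=c'+d'\ne-(a+b)$. Combine either of the first two pairs with either of the last two. The four resulting quadruples have a common completion to patterns. The alternating sum of the four equations shows that
$$g=f(a,\cdot)+f(b,\cdot)-f(a',\cdot)-f(b',\cdot)$$
satisfies $g(c)+g(d)=g(c')+g(d')$. By Lemma 7(i), $g$ is constant. The same lemma now shows that each $f(\cdot,c)-f(\cdot,c')$ is constant. By symmetry, $f(a,c)=\gamma(a)+\gamma(c)$ for some $\gamma$. This $\gamma$ sums to zero on every pattern, so $\gamma=0$ by Lemma 7(ii). ∎

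### The line system

For a column vector $x$ over $\mathbb K$, let $x^*$ be its conjugate transpose, where $\bar t=t^p$. For each projective point $a$, fix a representative $\hat a$ and put $\varphi(a)=\hat a\hat a^*$. The norm $\mathbb K^*\to\mathbb F^*$ is onto, so the matrices $xx^*$ with $x$ representing $a$ are exactly the $c\varphi(a)$ with $c\in\mathbb F^*$. We say that they lie *over* $a$.

In the *line system*, the types are the matrices over the $p^2+1$ points of a projective line. The patterns are the zero-sum $k$-sets of types lying over $k$ distinct points. Choosing a basis identifies the systems of any two lines.

Let $A$ be the indicator matrix of pairs of types over distinct points. Obtain $A_a$ from $A$ by setting the rows and columns over $a$ to zero.

**Lemma 9.** In the line system, $A$ is a positive combination of all the $M(B)$, and each $A_a$ is a rational combination of them.

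*Proof.* Choose coordinates with $a=\langle(0,1)\rangle$. The types not over $a$ are $c\binom1t\binom1t^*$ with $c\in\mathbb F^*$ and $t\in\mathbb K$.

Given $c_1,\dots,c_k\in\mathbb F^*$ with sum zero, we claim there are distinct $t_1,\dots,t_k$ with
$$\sum c_it_i=\sum c_it_i\bar t_i=0.\tag{1}$$
The Hermitian form $\langle x,y\rangle=\sum c_ix_i\bar y_i$ has rank $k-2\ge2$ on the hyperplane $Z=\{x:\sum c_ix_i=0\}$. As $p$ is large, some $x\in Z$ has distinct coordinates. If $\langle x,x\rangle=0$ we are done. Otherwise choose $y\in Z$ orthogonal to $x$ with $\langle y,y\rangle\ne0$. There are $p+1$ scalars $\lambda$ for which $x+\lambda y$ is isotropic, and at most $\binom k2$ of them produce equal coordinates. This proves the claim.

A solution of (1) gives a pattern. It remains a solution under all maps $t\mapsto\alpha t+\beta$ with $\alpha\ne0$, and these maps are sharply 2-transitive on $\mathbb K$. Sum over them, and then over the multisets $(c_i)$ with the coefficients from Lemma 8(i). The result is $A_a$.

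Finally, $GL_2(\mathbb K)$ preserves patterns and is transitive on ordered pairs of types over distinct points. Patterns exist, so the sum of all $M(B)$ is a positive multiple of $A$. ∎

We choose $\tau$ so that $\tau J$, $\tau A$ and $\tau A_a$ are integer combinations of pattern matrices in their respective systems.

A *piece* is a copy of $T$ placed over a projective point $a$. Its vertices receive the rank-one labels
$$W(x)=w(x)\varphi(a).$$
The vertices over $a$ form the *fibre* of $a$. Edges within a fibre are *inner*, and are treated in the fibre system using $w$. Other edges are *cross edges*, and are treated in the system of their line using $W$. In both systems every pattern has $W$-sum zero.

The following graphs are divisible.

**(F)** The complete bipartite graph between two pieces in one fibre.

**(L)** The graph of all cross edges on a line that has $m'$ pieces over one point $a$ and $m''$ pieces over every other point.

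Indeed, their matrices are $2\tau^2J$ and $\tau^2m''\bigl(m'A+(m''-m')A_a\bigr)$. Their degree vectors at type $s$ are integer combinations of row $s$ of $\tau J$, or of $\tau A$ and $\tau A_a$. Row $s$ of any $M(B)$ is zero or an integer multiple of a degree vector of $B$ at type $s$.

## 4. Four gadgets

Assume $k(k-1)2^{k-3}\mid\tau$. Split $T$ into *cells*, each identified with $\mathbb F^*\times[2^{k-3}]$ in a weight-preserving way. Give each cell a *role* in $[k-1]$, with equally many cells of each role.

### 4.1 Cubes

A *cluster* consists of cells $C_1,\dots,C_{k-1}$, where $C_i$ has role $i$, lying over distinct points $a_1,\dots,a_{k-1}$. We join a cluster to two new vertices $x_+,x_-$, which have label zero.

For each $t=1,\dots,(p-1)/2$, take a copy of the cube graph on $\{\pm1\}^{k-1}$. Give the edge in direction $i$ at the corner $\varepsilon$ the weight $t\prod_{j\ne i}\varepsilon_j$. Identify the direction-$i$ edges of all these cubes with the vertices of $C_i$ by a weight-preserving bijection, fixed once and for all for each role.

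For each corner $\varepsilon$, form a block from its $k-1$ incident edges together with $x_+$ or $x_-$, according to the sign of $\prod_j\varepsilon_j$. These blocks are edge-disjoint and cover every pair between $\{x_+,x_-\}$ and the cluster.

**Lemma 10.** Every nonempty matching of these blocks has label sum $\sum_i c_i\varphi(a_i)$ with at least three $c_i$ nonzero.

*Proof.* The matching has one or two blocks. One block has $k-1\ge3$ nonzero coefficients. Two blocks from different cubes have coefficients $\pm t\pm t'\ne0$.

Two blocks from one cube come from nonadjacent corners $\varepsilon,\varepsilon'$ of opposite signs. These corners differ in at least three coordinates, and the coefficients are $\pm t(\varepsilon_i-\varepsilon_i')$. ∎

### 4.2 Repairing divisibility on a line

Let $C,C'$ be two cells of a cluster, with roles $i,j$, lying in pieces $T,T'$. Let $\ell$ be the line through their points. The cube blocks use a graph $\Gamma$ between $C$ and $C'$. Each square face in directions $i,j$ contributes a $K_{2,2}$ between two zero-sum pairs. Write $\otimes$ for the complete bipartite graph, extended bilinearly. Then
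$$\Gamma=\sum_{l=1}^rP_l\otimes P_l',\qquad r=2^{k-3}(p-1)/2\equiv0\pmod{k-2}.$$

A *split block* is a zero-sum pair in one fibre together with a zero-sum $(k-2)$-set in another. Its label sum is zero.

The graph $\Gamma$ is an integer combination of the cross parts of split blocks in $T\cup T'$. For $k=4$, use the blocks $P_l\cup P_l'$. For $k\ge5$, write
$$\Gamma=\sum_l(P_l-P_1)\otimes P'_l+P_1\otimes\sum_lP_l'$$
and apply Lemma 7(ii), with $e=k-2$ and $c=0$, to $P_l-P_1$ and $\sum_l P_l'$. In both cases we get
$$\sum_Bz_BK(B)=\Gamma+E(C,j)+E(C',i),\tag{2}$$
where the $B$ are split blocks, and $E(C,j)$ and $E(C',i)$ are signed graphs on $T$ and $T'$.

Choose (2) once for each pair of roles, and transfer it to other cells by fixed permutations of the cells. Then $E(C,j)$ depends only on $C$ and $j$. Define a signed graph on $T$ by
$$E=\sum_{C\subseteq T}\ \sum_{j\ne\operatorname{role}(C)}E(C,j).$$
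It is an integer combination of cliques on zero-sum sets, so
$$\sum_x\deg_E(x)w(x)=0.\tag{3}$$
If $k=4$, then $M(E)$ is a multiple of $D$. So for every $k\ge4$, Lemma 8(iii) gives a constant $N_1\ge1$ such that $N_1E$ is divisible.

**Lemma 11.** There is a family of $O(1)$ edge-disjoint split blocks, on $T\cup T'$ and $O(1)$ auxiliary vertices over $\ell$, with the following properties.

(i) Each block contains at most one vertex of $T\cup T'$.

(ii) Its cross edges together with $\Gamma$ form a divisible graph.

(iii) Its inner edges plus $E(C,j)+E(C',i)$ are divisible in every fibre.

We call this family a *repair*.

*Proof.* Take one piece over each point of $\ell$, including $T$ and $T'$. Let $\mathcal S$ be the family of all split blocks on these pieces. By scaling weights, every vertex of a piece lies in the same number of zero-sum sets of a given size. So the cross part of $\mathcal S$ is a multiple of the complete multipartite graph, and is divisible by (L).

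By Lemma 8(iii), choose $N>\max|z_B|$ such that the inner parts of $N\mathcal S$ are divisible. (For $k=4$ their matrices are multiples of $D$.) By (2), the multiset $N\mathcal S-\sum z_BB$ satisfies the divisibility statements in (ii) and (iii).

Add a large constant number of vertex-disjoint copies of $N\mathcal S$. The maximum degree does not depend on the number of copies. Apply Lemma 6 with $G_0=K(T\cup T')$, where the kind of a block is its multiset of labels. ∎

### 4.3 Covering pairs of special vertices

Call a signed graph $R$ on $T$ *balanced* if

- all its degrees are divisible by $k-1$,
- its degree sum is divisible by $k(k-1)$, and
- $\sum_x\deg_R(x)w(x)=0$.

**Lemma 12.** Let $Y$ be a set of $2k(k-1)$ new vertices of weight zero, and let $\beta\subseteq Y$ have size $k$. There is a family of edge-disjoint blocks covering exactly the pairs in $\beta$, all pairs between $Y$ and $T$, and a balanced graph $\Pi$ on $T$. Every nonempty matching of these blocks has nonzero weight.

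*Proof.* To the pairs $xy$ in $\beta$ assign integers $e_{xy}$ with sum $p$, each within $1$ of $p/\binom k2$. Choose disjoint $(k-2)$-sets $Z_{xy}\subseteq T$ of weight $e_{xy}$, and take the blocks $Z_{xy}\cup\{x,y\}$.

For each $y\in Y$, we partition the vertices of $T$ not yet joined to $y$ into $(k-1)$-sets of weight $1$ or $2$. The weight distribution to be partitioned is $\tau\mathbf 1-z$, where $z$ does not depend on $\tau$ and has total $0$ or $(k-1)(k-2)$.

By Lemma 7(ii), $z$ is an integer combination of the permitted multisets: subtract a suitable multiple of one multiset of weight $2$, then use $c=1$. By Lemma 8(ii), for suitable large $\tau$ the vector $\tau\mathbf 1$ is a combination of all permitted multisets with large positive integer coefficients. So the partitions exist, and each uses every permitted multiset many times.

Apply Lemma 6, with kinds determined by $y$ and the multiset of weights. This makes all parts edge-disjoint from each other and from the $Z_{xy}$. Add $y$ to each of its parts.

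A nonempty matching has weight represented by an integer between $1$ and $p/(k-1)+k/2+2|Y|$, which is less than $p$.

The degrees of $\Pi$ equal $|Y|(k-2)$, except on $\bigcup Z_{xy}$, where they are smaller by $k-1$. This union has weight zero, and its size $(k-2)\binom k2$ is divisible by $k$. Hence $\Pi$ is balanced. ∎

### 4.4 Repairing divisibility in a fibre

A *factor* is a partition of $T$ into $(k-1)$-sets, viewed as a union of cliques.

**Lemma 13.** Let $R$ be balanced. For every sufficiently large $u\equiv1\pmod{k-1}$, there is a list of $u$ factors, containing every factor at least once, whose sum is $\equiv K(T)+R$.

*Proof.* Fix a factor $F_0$ and an integer $u_1\equiv1\pmod{k-1}$. Since $k(k-1)$ divides $|T|$, the signed graph $K(T)+R-u_1F_0$ is balanced. Apply Lemma 7(ii), with $e=k$ and $c=0$, to its degrees divided by $k-1$. After subtracting the resulting combination of zero-sum $k$-cliques, all degrees are zero.

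A signed graph with all degrees zero is an integer combination of alternating 4-cycles $ab-bc+cd-da$. To see this, fix vertices $1,2,3$. Use such cycles to eliminate all edges avoiding $\{1,2\}$, and then all edges $2x$ with $x\ne1,3$. Only edges at $1$ and the edge $23$ remain, and the degree conditions force these to vanish.

Now take a factor $F$ with $a,b$ in one part and $c,d$ in two further parts. Letting transpositions act on factors, we have
$$\bigl(1-(a\,c)\bigr)\bigl(1-(b\,d)\bigr)F=ab-bc+cd-da.$$
Thus $K(T)+R$ is congruent to an integer combination of factors with coefficient sum $u_1$.

The sum of all $f$ factors of $T$ is a multiple of $K(T)$, and $M(K(T))=\tau^2J-\tau I$. By Lemma 8(iii), $N$ times this sum is divisible for some $N\ge1$. Adding this repeatedly gives the required list for all large $u\equiv u_1\pmod{Nf}$. Finitely many choices of $u_1$ cover all the required residues. ∎

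By (3) and Lemma 12, $R_1=-k(k-1)E-\Pi$ is balanced. Fix a constant $u_0$ beyond which Lemma 13 holds for both $R=0$ and $R=R_1$.

## 5. Construction of the Steiner system

### Step 1: the vertices

Let $v$ be large and admissible. Let $n$ be the largest integer with $2|T|n^3|PG(n,\mathbb K)|\le v$, and put $P=PG(n,\mathbb K)$. Then $n=\Theta(\log v)$ and $|P|\ge p^{2n}$.

Let $h$ be the largest multiple of $(k-1)N_1$ with $h\le n/(16k^2)$. Choose $u\in[u_0,u_0+|T|)$ such that $S=(v-2h-u)/|T|$ is an integer. Then $u\equiv1\pmod{k-1}$.

Put $m=\lfloor S/|P|\rfloor=\Theta(n^3)$, and write
$$S-m|P|=\sum_{i=0}^ne_ip^{2i},\qquad 0\le e_i<p^2.$$
Take a complete flag $\varnothing=P_{-1}\subset P_0\subset\dots\subset P_n=P$. Place $m+e_i$ pieces over each of the $p^{2i}$ points of $P_i\setminus P_{i-1}$. This gives $S$ pieces; call their union $\Omega$. Each line has all but one of its points in a single set $P_i\setminus P_{i-1}$, so (L) applies to every line.

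Add sets $X$ and $U$ of $2h$ and $u$ vertices, all with label zero. There are now $v$ vertices, and their labels sum to zero. Partition $X$ into $h$ pairs, called *layers*.

### Step 2: pairs in $X\cup U$

Since $2h+u\equiv v\pmod{k(k-1)}$, Wilson's theorem gives a Steiner system on $X\cup U$. Keep its blocks that meet $U$.

For each block $\beta\subseteq X$, choose a union $Y_\beta\supseteq\beta$ of exactly $k(k-1)$ layers. Choose distinct points $a_\beta\in P$ uniformly at random. Replace $\beta$ by the blocks of Lemma 12 on $Y_\beta$ and one piece over $a_\beta$. Call this piece *exceptional*, and declare its cells unavailable to the layers in $Y_\beta$.

### Step 3: the remaining pairs between $X$ and $\Omega$

Let $\mu=\Theta(n^3)$ be the largest number of cells in a fibre. The *nullity* of a list of projective points is its length minus the dimension of the vector space it spans.

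**Lemma 14.** We can choose the points $a_\beta$, and partition the cells available to each layer into clusters, so that the following hold.

(i) Any two cells lie in at most one common cluster.

(ii) For each $a\in P$, only $O(h\mu)$ pairs of cells in a common cluster determine a line through $a$.

(iii) For any $t$ clusters and $s$ blocks $\beta$ with $t+s\le2h$, the $(k-1)t$ points under the clusters together with the $s$ points $a_\beta$ have nullity at most $t+(t+s)/4$.

*Proof.* Treat the layers in turn. A layer has the same number $L\ge|P|$ of available cells of each role. Start with the cells of role $1$. For $i=2,\dots,k-1$, match the partial clusters to the cells of role $i$.

Forbid a match if it would repeat a fibre within a cluster or violate (i). Each object has $O(\mu+h)\le L/8$ forbidden partners, so permitted perfect matchings exist by Hall's theorem. Choose one uniformly at random.

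Conditionally on all earlier choices,
$$\Pr(j\text{ specified matches all occur})\le(2/L)^j\qquad(j\le L/4).\tag{4}$$
Indeed, condition on fewer than $L/4$ matches. A perfect matching containing a further specified edge can be switched with at least $L/2$ other unconditioned edges so as to avoid that edge. The result determines both the original matching and the switch. So the further edge has conditional probability at most $2/L$.

For (ii), fix $a$, one matching step, and one earlier role. At most $\mu$ cells of the earlier role lie over $a$. For each other such cell, at most $(p^2+1)\mu$ new cells produce a line through $a$. Put $j=12(p^2+1)\mu$. By (4), at least $j$ of these matches occur with probability at most
$$\binom{L(p^2+1)\mu}{j}(2/L)^j\le2^{-j}.$$
A union bound over $O(h|P|)$ choices proves (ii) with probability $1-o(1)$.

For (iii), put $q=(k-1)t+s$. By first choosing a basis, we see that there are at most $2^q|P|^{q-\eta}p^{2q\eta}$ lists of $q$ points with nullity $\eta$. There are $n^{O(t+s)}$ choices of layers, blocks $\beta$, and cells over the listed points. By (4), each resulting configuration occurs with probability at most $(2/|P|)^{(k-2)t+s}$. So the expected number of configurations with parameters $t,s,\eta$ is at most
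$$n^{O(t+s)}p^{2q\eta}|P|^{t-\eta}.$$
Here $2q\eta\le2k^2(t+s)^2\le n(t+s)/4$. If $\eta>t+(t+s)/4$, the expectation is therefore at most $\bigl(n^{O(1)}p^{-n/4}\bigr)^{t+s}$. The sum over all such $t,s,\eta$ is $o(1)$. ∎

Fix such choices, and join each cluster to its layer by the cube blocks of §4.1. All pairs between $X$ and $\Omega$ are now covered. By (i), no pair is covered twice.

### Step 4: repairs on lines

For every two cells in a common cluster, embed the repair of Lemma 11. Keep its two pieces in place, and map its auxiliary vertices one at a time to vertices of $\Omega$ with the same labels.

By Lemma 14(ii), each fibre receives $O(h\mu)$ auxiliary vertices in total. Each of its weight classes has size $\Theta(\mu)$. So at every stage at least half of the class has been used only $O(h)$ times, and we always choose among these vertices. Each piece is one of the two fixed pieces in $O(h)$ repairs. Hence the graph of used pairs in $\Omega$ always has maximum degree $O(h)$.

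We may therefore also choose each auxiliary vertex distinct from, and not yet joined to, all earlier vertices of its repair, including both fixed pieces. By Lemma 11(i), every edge of the repair is then new.

By (L) and Lemma 11(ii), **the unused cross edges on each line now form a divisible graph.**

### Step 5: pairs between $U$ and $\Omega$

On each piece take the list of $u$ factors from Lemma 13. Use $R=R_1$ on exceptional pieces, and one fixed list for $R=0$ on all others. Assign the factors of each list bijectively to $U$, shifting the assignment cyclically on successive pieces of a fibre.

Within a fibre, let the kind of a part consist of its assigned vertex $y\in U$ and its position as a subset of $T$. Every factor occurs in the list, and at most one piece is exceptional. So each kind has at least $m/u-O(1)=\Omega(n^3)$ members.

Apply Lemma 6 with $\Delta=O(h)=O(n)$. It makes the parts edge-disjoint from each other and from all used pairs. The parts assigned to $y$ still partition the fibre. Add $y$ to each of them to form blocks.

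We claim that **the unused inner edges in each fibre now form a divisible graph.** By (F) and Lemma 11(iii), this graph is congruent to a sum of contributions from the pieces. An ordinary piece takes part in $h$ layers and contributes
$$K(T)+hE-K(T)=hE.$$
An exceptional piece takes part in $h-k(k-1)$ layers and contributes
$$K(T)+\bigl(h-k(k-1)\bigr)E-\Pi-\bigl(K(T)+R_1\bigr)=hE.$$
Since $N_1\mid h$, both contributions are divisible.

### Step 6: completion

Every unused pair lies in $\Omega$, and the used pairs there have maximum degree $O(n)=o(m)$. So the unused graph in each fibre is $J$-dense, and the unused cross graph on each line is $A$-dense. All these graphs are divisible. By Corollary 5 and Lemmas 8(i) and 9, they decompose into copies of patterns.

This completes an $S(2,k,v)$. Every block avoiding $X\cup U$ is a pattern or a split block, and so has label sum zero.

## 6. Proof of Theorem 1

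Take a matching in this system that misses $d$ vertices. Delete its blocks that meet $U$. The remaining matching misses a set $Z$ with $|Z|\le d+ku$.

Its blocks meeting $X$ come from $t$ clusters and $s$ exceptional pieces, where $t+s\le|X|=2h$. Let $\Sigma$ be their label sum. All its other blocks have label sum zero, and so does the whole vertex set. Hence $\Sigma=-\sum_{x\in Z}W(x)$, and
$$\operatorname{rank}\Sigma\le|Z|.$$

By Lemmas 10 and 12,
$$\Sigma=\sum_{i=1}^\sigma c_i\varphi(b_i),\qquad c_i\ne0,\quad \sigma\ge3t+s,$$
where $b_1,\dots,b_\sigma$ is a sublist of the list in Lemma 14(iii). Its nullity $\eta$ is therefore at most $t+(t+s)/4$.

Let $Q$ be the matrix with columns $\hat b_i$, so that $\Sigma=Q\operatorname{diag}(c_i)Q^*$. Sylvester's rank inequality gives
$$\operatorname{rank}\Sigma\ge2(\sigma-\eta)-\sigma=\sigma-2\eta\ge\frac{t+s}2.$$
Thus $t+s\le2|Z|$.

The blocks from one cluster or exceptional piece cover at most $2k^2$ vertices of $X$. Consequently
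$$2h\le|Z|+2k^2(t+s)\le(4k^2+1)|Z|,$$
and so
$$d\ge\frac{2h}{4k^2+1}-ku.$$
Since $h=\Theta(\log v)$ and $u=O(1)$, Theorem 1 follows. ∎

## 7. Proof of Theorem 3

Choose a vertex $\infty$ and three disjoint triples avoiding it. Let $S$ be their union, and let $\Omega$ be the set of remaining vertices. We arrange that every cycle avoiding $\infty$ meets each triple in zero or two vertices.

Cover each edge inside $S\cup\{\infty\}$ by its own $k$-cycle. This cycle contains the edge and $\infty$, uses no other edge inside $S\cup\{\infty\}$, and otherwise uses fresh vertices of $\Omega$. This is possible because $k\ge5$.

Write $2r_x$ for the number of unused edges at $x\in S$. If the sum of $r_x$ over a triple is odd, add one more cycle through $\infty$, one vertex of that triple, and fresh vertices of $\Omega$. Update the $r_x$. For each triple $\{x,y,z\}$, the number
$$n_{xy}=(r_x+r_y-r_z)/2=v/4+O(1)$$
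and its two analogues are now integers.

For each triple, choose $n_{xy}$ paths $xay$ of unused edges, and likewise for the other two pairs, with distinct middle vertices. Only $3v/4+O(1)$ middle vertices are needed. Each $x\in S$ now has exactly one unused edge for each of its $r_x$ paths.

Use these edges to extend the paths to paths $bxayc$ with $b\ne c$. By Lemma 6, applied to the pairs $(b,c)$ with one kind for each pair $xy$, we may assume that the pairs $bc$ are distinct and unused.

If $k=5$, close each path with $bc$. If $k>5$, close it greedily with a path of length $k-4$ in $\Omega\setminus\{a\}$. There are only $O(v)$ paths, so choosing little-used vertices keeps the used degrees in $\Omega$ bounded.

All edges at $S$ are now covered. The remaining graph on $\Omega\cup\{\infty\}$ has even degrees, a multiple of $k$ edges, and a complement of bounded degree. Theorem 4, with one type and $H=C_k$, decomposes it into $k$-cycles.

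In a parallel class, the cycle through $\infty$ would contain at most two vertices of $S$, and so would miss some triple. Every other cycle meets that triple in an even number of vertices. So the triple could not be covered. ∎
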